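\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Cons}[Thm]{Construction}
\newtheorem{Prob}{Problem}

\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\sCat}{\mathsf{Cat}_{\mathsf{sSet}}}
\newcommand{\Cinf}{\mathsf{Cat}_\infty}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\W}{\overline{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\rc}{^{\triangleright}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}

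\title{The Szczarba map before localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Minichiello, Rivera, and Zeinalian proved that the Szczarba map, from the rigidification functor $\fC$ to the left adjoint $G$ of the classifying space functor $\W$, is a weak equivalence once all morphisms have been inverted. We determine exactly how much has to be inverted. The least Bousfield localization of simplicial categories in which the Szczarba map is always a weak equivalence is the localization at the single horn inclusion $\Lambda^4_4\to\Delta^4$. For a quasi-category, the unlocalized map is a weak equivalence if and only if all horns $\Lambda^n_n$ with $n\geq4$ have fillers. The right adjoints need no localization: $\W C$ presents the same $\infty$-category as $C$, for every simplicial category $C$. Finally, we construct a model structure on simplicial sets, with the Joyal equivalences as weak equivalences, for which $(G,\W)$ is a Quillen equivalence with Bergner's model structure.
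\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A simplicial category can be turned into a simplicial set by the homotopy coherent nerve $\fN$, or by the smaller and older classifying space construction $\W$. These functors belong to adjunctions
$$\fC:\sSet\rightleftarrows\sCat:\fN \qquad\text{and}\qquad G:\sSet\rightleftarrows\sCat:\W .$$
The first is a Quillen equivalence between the model structures of Joyal and Bergner. The second is normally used together with the functor $\cL$ that inverts all morphisms in each simplicial degree: the composite $\cL G$ is the Kan loop groupoid functor of \cite{DK84}.

The two adjunctions are related by a natural transformation $Sz:\fC\Rightarrow G$, defined by Hinich \cite{Hin07}. Minichiello, Rivera, and Zeinalian expressed it through operators of Szczarba type and proved that
\begin{equation}\label{MRZ}
\cL Sz_X:\cL\fC(X)\longrightarrow\cL G(X)
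\end{equation}
is a weak equivalence for every simplicial set $X$ \cite[Theorem 1.1]{MRZ23}. Both sides model the path category of $|X|$, so they retain only the homotopy type of $X$. We study what happens to the rest of the information in $\fC(X)$.

\begin{Prob}
Find the least localization after which $Sz$ is a natural weak equivalence. Decide when no localization is needed, and whether $(G,\W)$ relates two models for the homotopy theory of $\infty$-categories.
\end{Prob}

Our first result answers the first question. Write $\lambda:\fC(\Lambda^4_4)\to\fC(\Delta^4)$ for the map induced by the horn inclusion.

\begin{Thm}\label{thm1}
A left Bousfield localization of the Bergner model structure makes $Sz_X:\fC(X)\to G(X)$ a weak equivalence for every simplicial set $X$ if and only if it makes $\lambda$ a weak equivalence. A fibrant simplicial category $C$ is $\lambda$-local if and only if the maps $f_*:C(x,y)\to C(x,z)$ have homotopy discrete homotopy fibers, for all objects $x$ and all morphisms $f:y\to z$.
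\end{Thm}

Simplicial groupoids are $\lambda$-local, but so are all ordinary categories, and localizing at $\lambda$ inverts no morphism. We deduce \eqref{MRZ} from Theorem \ref{thm1} in Corollary \ref{small}, which also provides smaller models for the path category.

The map $\lambda$ is not a weak equivalence, because $\fC(\Lambda^4_4)(0,3)$ is a circle. Hence $Sz_X$ is not always a weak equivalence. Our second result decides when it is one, both for quasi-categories and for entire Joyal equivalence classes. Let $\tau_1X$ be the fundamental category of $X$.

\begin{Thm}\label{thm2}
Let $X$ be a simplicial set.
\begin{enumerate}
\item If $X$ is a quasi-category, then $Sz_X$ is a weak equivalence if and only if every horn $\Lambda^n_n\to X$ with $n\geq4$ has a filler. This holds if and only if every slice $X_{/x}$ is equivalent to an ordinary category.
\item The map $Sz_{X'}$ is a weak equivalence for every $X'$ Joyal equivalent to $X$ if and only if $\tau_1X$ is a groupoid.
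\end{enumerate}
\end{Thm}

Both theorems come from a formula valid for every $X$ (Theorem \ref{formula}). It identifies $Sz_X$ with
$$\hocolim_{[q]\in\mathbf{\Delta}^{op}}\coprod_{\sigma\in X_q}X_{/\sigma}\longrightarrow \hocolim_{[q]\in\mathbf{\Delta}^{op}}\coprod_{\sigma\in X_q}\tau_1(X_{/\sigma}).$$
Thus $\fC(X)$ is glued from the slices of $X$, and $G(X)$ is glued in the same way from their fundamental categories. For an individual simplicial set that is not a quasi-category, this formula is the only necessary and sufficient test that we give. The answer does not depend only on the $\infty$-category presented by $X$: the map $Sz_X$ can fail to be a weak equivalence when $X$ is Joyal equivalent to $\Delta^1$ (Proposition \ref{bad}).

None of these obstructions affects the right adjoints.

\begin{Thm}\label{thm3}
For every simplicial category $C$, the Szczarba map and the counit
$$\fC(\W C)\longrightarrow G(\W C)\longrightarrow C$$
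are both weak equivalences. In particular, if $C$ is fibrant, then $\W C\to\fN C$ is a Joyal equivalence.
\end{Thm}

The functor $G$ does not preserve Joyal equivalences, so it is not left Quillen for the Joyal model structure. This is repaired by allowing fewer cofibrations.

\begin{Thm}\label{thm4}
There is a left proper combinatorial model structure on $\sSet$ with the following properties.
\begin{enumerate}
\item Its weak equivalences are the Joyal equivalences.
\item A simplicial set is fibrant if and only if it has fillers for the horns $\Lambda^n_1$, $n\geq2$, and its left mapping spaces are Kan complexes.
\item The map $Sz_X$ is a weak equivalence for every cofibrant $X$.
\item The adjunction $(G,\W)$ is a Quillen equivalence between this model structure and the Bergner model structure.
\end{enumerate}
\end{Thm}

In other words, the Szczarba map exhibits $\fC$ as the left derived functor of $G$. Theorem \ref{thm3} also has a consequence at the chain level, in which no inverses are assumed or adjoined. The many-object version is Corollary \ref{chains}.

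\begin{Cor}\label{monoid}
For every simplicial monoid $M$, the Szczarba map induces a natural quasi-isomorphism of dg bialgebras $\Omega C_*(\W M)\to C_*(M)$, where $\Omega$ is the cobar construction and $C_*$ denotes normalized chains.
\end{Cor}

We now describe the closest earlier work. Following a suggestion of Pavlov, Arakawa \cite{Ara23} gave a short proof of \eqref{MRZ} by induction on skeleta. In \cite{Ara24} he compared $\fN C$ with the levelwise nerve of a fibrant simplicial category $C$ and with its diagonal. Combined with the theorem of Cegarra and Remedios \cite{CR05}, this shows that $\W C$ and $\fN C$ have the same weak \emph{homotopy} type. Theorem \ref{thm3} replaces homotopy types by $\infty$-categories in this statement.

The description of the loop group by d\'ecalage is due to Stevenson \cite{Ste12}, who builds on an observation of Duskin. H\"ormann \cite{Hor25} develops the version for monoids. Proposition \ref{degreewise} is the many-object form of their description, and the two successive contractions in our proof of Theorem \ref{thm3} are akin to those in Stevenson's proof of the Cegarra--Remedios theorem. Restricting the cofibrations in order to obtain a Quillen equivalence with simplicial categories is an idea that Bergner used for Segal categories \cite{Ber07b}. For the chain-level Szczarba map into a simplicial group, see \cite{HT10,MRZ23,Fra25}. The introduction of \cite{Fra25} also reports a twisting cochain for simplicial monoids due to Cai.

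\subsection{Organization of the paper}
Section 2 contains coordinates for $G$, $\W$, and $Sz$, together with preliminaries on cones and on change of objects. Section 3 proves the formula in terms of slices. Theorems \ref{thm1} and \ref{thm2} are proved in section 4, and Theorems \ref{thm3} and \ref{thm4} in section 5. The appendix states the standard results (A1)--(A8) on which the proofs rely.

\section{Simplicial categories, cones, and slices}

We identify a category with its nerve and with the associated discrete simplicial category, and a set with a discrete category. The category of $q$-morphisms of a simplicial category $C$ is denoted by $C_q$. Colimits in $\sCat$ are computed separately in each degree $q$. Weak equivalences of simplicial categories are those of the Bergner model structure.

We write $\Cinf$ for the $\infty$-category presented by the Joyal and Bergner model structures. Homotopy colimits are formed there unless otherwise stated. The inclusion of spaces into $\Cinf$ preserves colimits and has a left adjoint $\cB$, which sends a simplicial set to its weak homotopy type.

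\subsection{The Szczarba map in coordinates}
Put $[k,n]=\{k,\dots,n\}$. The following is \cite[Definition 3.2]{MRZ23}, with the generator $g_k$ written as the top simplex of $\Delta^{[k,n]}$.

\begin{Def}
The simplicial category $G(\Delta^n)$ has objects $0,\dots,n$. Its mapping spaces are empty for $i>j$, and
$$G(\Delta^n)(i,j)=\Delta^{[i+1,n]}\times\dots\times\Delta^{[j,n]}\qquad(i\leq j).$$
This is the nerve of the poset of words $(t_{i+1},\dots,t_j)$ with $k\leq t_k\leq n$. Composition is concatenation. A monotone map $\alpha:[m]\to[n]$ sends the one-letter word $(t):k-1\to k$ to the constant word $(\alpha t,\dots,\alpha t):\alpha(k-1)\to\alpha(k)$. The functor $G$ is the extension of $G(\Delta^\bullet)$ by colimits.

The \textbf{Szczarba map} $Sz:\fC\Rightarrow G$ is the identity on objects. It is determined by sending the $0$-morphism $\{i,j\}$ of $\fC(\Delta^n)$ to the word $(j,\dots,j)$. As in \cite{Hin07,MRZ23}, the posets of subsets that define $\fC(\Delta^n)$ are ordered by reverse inclusion.
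\end{Def}

We have $\pi_0\fC=\pi_0G=\tau_1$, since these functors preserve colimits and agree on simplices. An $n$-simplex $h$ of $\W C$ consists of objects $x_0,\dots,x_n$ and maps $h_k:\Delta^{[k,n]}\to C(x_{k-1},x_k)$ for $1\leq k\leq n$. For $\alpha:[m]\to[n]$,
\begin{equation}\label{Wbar}
(\alpha^*h)_l=\big(h_{\alpha(l)}\cdots h_{\alpha(l-1)+1}\big)\circ\alpha|_{[l,m]},
\end{equation}
where juxtaposition is composition in $C$ and an empty product is an identity.

\begin{Def}
Let $C^{\Delta^1}$ be the simplicial category with the objects of $C$ and mapping spaces $C(x,y)^{\Delta^1}$. A \textbf{homotopy} between functors $f,g:E\to C$ that agree on objects is a functor $E\to C^{\Delta^1}$ whose evaluations at $0$ and $1$ are $f$ and $g$.
\end{Def}

Both evaluations are retractions of the weak equivalence $C\to C^{\Delta^1}$. Homotopic functors are therefore equal in the homotopy category of $\sCat$.

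\begin{Rem}\label{order}
Suppose that $f,g:E\to G(\Delta^n)$ agree on objects and that $f(e)\leq g(e)$ for every $0$-morphism $e$. Then there is a unique homotopy from $f$ to $g$. Indeed, a map into the nerve of a poset is a function on vertices that is monotone along edges. This gives a unique homotopy on each mapping space, and uniqueness gives compatibility with composition and identities.
\end{Rem}

\subsection{Cones and slices}
Write $A\rc=A*\Delta^0$. Then $\tau_1(A\rc)=(\tau_1A)\rc$ and $\Lambda^n_n=(\partial\Delta^{n-1})\rc$.

\begin{Prop}\label{cone}
For every simplicial set $A$, the map $G(A\rc)\to\tau_1(A\rc)$ is a weak equivalence. In particular, $G(\Lambda^n_n)\to G(\Delta^n)$ is a weak equivalence for $n\geq4$.
\end{Prop}

\begin{proof}
Let $\kappa$ be the endofunctor of $G(\Delta^n)$ that replaces every letter by $n$. It factors through $\tau_1\Delta^n$. Remark \ref{order} gives a homotopy from the identity to $\kappa$. The factorization and the homotopy are natural for maps of simplices that preserve the last vertex.

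Now $A\rc$ is the colimit of the simplices $(\Delta^m)\rc$ over all $\Delta^m\to A$ with $m\geq-1$, where $\Delta^{-1}=\emptyset$, and the transition maps preserve the last vertex. So the identity of $G(A\rc)$ is homotopic to a functor that factors through $\pi_0G(A\rc)=\tau_1(A\rc)$. Hence all components of its mapping spaces are weakly contractible. For the last assertion, note that $\Lambda^n_n$ contains the $2$-skeleton of $\Delta^n$ when $n\geq4$.
\end{proof}

For $\sigma\in X_q$, the $p$-simplices of the \textbf{slice} $X_{/\sigma}$ are the maps $\Delta^p*\Delta^q\to X$ that restrict to $\sigma$ on $\Delta^q$. The slice $X_{\sigma/}$ is defined dually. No fibrancy is assumed.

\begin{Prop}\label{slice}
Let $A=X_{/\sigma}$ and let $v=s_0\sigma\in A_0$. Then $A$ is a retract of $A\rc$, the inclusion $\{v\}\to A$ is right anodyne, and $v$ is terminal in $\tau_1A$. In particular $X_{/\sigma}$, and dually $X_{\sigma/}$, is weakly contractible.
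\end{Prop}

\begin{proof}
The codegeneracy $s^0:\Delta^0*\Delta^q\to\Delta^q$ gives a map $A*\Delta^0*\Delta^q\to A*\Delta^q\to X$. Its adjoint is a retraction $A\rc\to A$ that collapses $\{v\}\rc$ to $v$. Thus $\{v\}\to A$ is a retract of $\{v\}\rc\to A\rc$, which is built by attaching simplices along horns $\Lambda^n_n$. The retraction also gives a natural transformation from the identity of $\tau_1A$ to the constant functor at $v$. Its component at $v$ is the identity, so $v$ is terminal.
\end{proof}

\begin{Def}\label{susp}
For a simplicial set $K$, put
$$\Sigma K=(\Delta^0*K)\amalg_K\Delta^0,\qquad \Sigma'K=\Delta^0\amalg_K(K*\Delta^0).$$
Each has two vertices $0,1$ and a projection to $\Delta^1$. The \textbf{left mapping space} $\Hom^L_X(x,y)$ has as $m$-simplices the maps $\Sigma\Delta^m\to X$ sending $0,1$ to $x,y$. We write $[1]_K$ for the simplicial category with objects $0,1$, with mapping space $K$ from $0$ to $1$, and with no other non-identity morphisms.
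\end{Def}

By \eqref{Wbar} we have $\Hom^L_{\W C}(x,y)=C(x,y)$. Equivalently,
\begin{equation}\label{GSigma}
G(\Sigma K)\cong[1]_K .
\end{equation}

\subsection{Changing the set of objects}
The next statement is a variant of the homotopy invariance of free products in \cite{DK80}.

\begin{Prop}\label{objects}
Let $C$ be any simplicial category, with object set $S$, and let $u:S\to T$ be any function. Then the pushout $u_!C=T\amalg_SC$ is a homotopy pushout.
\end{Prop}

\begin{proof}
This is clear if $S\to C$ is a cofibration. Taking a cofibrant replacement with object set $S$, it therefore suffices to show that $u_!$ preserves weak equivalences that are the identity on objects.

In each degree, a morphism $x\to y$ of $u_!C$ is represented by a string of morphisms $f_i:s_i\to t_i$ of $C$, $1\leq i\leq r$, with $u(s_1)=x$, $u(t_i)=u(s_{i+1})$, and $u(t_r)=y$. The empty string is allowed when $x=y$. The relations delete an identity, or compose two neighbors with $t_i=s_{i+1}$. These reductions shorten strings, and they are locally confluent by associativity and unitality. So every morphism has a unique reduced representative.

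Let $F_r\subseteq(u_!C)(x,y)$ be the simplicial subset of morphisms of reduced length at most $r$. Then $F_0$ is empty or a point. For $r\geq1$, we obtain $F_r$ from $F_{r-1}$ by attaching one copy of $\prod_{i=1}^rC(s_i,t_i)$ for each sequence of objects as above with $t_i\neq s_{i+1}$ for all $i$. The copy is attached along the simplicial subset where some entry is an identity. That subset is a finite union of partial products, whose intersections are again partial products. By the gluing lemma and induction, the weak homotopy type of each $F_r$ is invariant under the weak equivalences in question. The same then holds for their union.
\end{proof}

\section{The Szczarba map in terms of slices}

\subsection{A degreewise description of $G$}

\begin{Cons}
For a simplicial set $X$ and $q\geq0$, put
$$D_qX=\coprod_{\sigma\in X_q}X_{/\sigma},\qquad\text{so that}\qquad(D_qX)_p=X_{p+1+q}.$$
As $q$ varies, this is the total d\'ecalage of $X$. The projection $D_qX\to X$ induces a map $X_{q+1}\to X_0$ on vertices, and we set
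$$P_qX=X_0\amalg_{X_{q+1}}D_qX .$$
Both $D_\bullet X$ and $P_\bullet X$ are simplicial objects in simplicial sets over $X$. The functors $D_q$ and $P_q$ preserve colimits, and $D_q$ preserves monomorphisms.
\end{Cons}

\begin{Prop}\label{degreewise}
There is an isomorphism of categories $\tau_1(P_qX)\cong G(X)_q$, natural in $X$ and $[q]$.
\end{Prop}

\begin{proof}
Both sides preserve colimits, so it is enough to construct the isomorphism naturally on simplices. We have $(\Delta^n)_{/\sigma}=\Delta^{\sigma(0)}$. Send the arrow $i\to j$ of this summand to the $q$-morphism $(\sigma,\dots,\sigma)\in G(\Delta^n)(i,j)_q$. This defines a functor, natural in $[n]$ and $[q]$. It is an isomorphism, because both categories are free on one arrow $k-1\to k$ for each pair $(k,\sigma)$ with $1\leq k\leq\sigma(0)$.
\end{proof}

\subsection{The homotopy colimit formula}
By (A2), every simplicial category $C$ is the homotopy colimit of the categories $C_q$.

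\begin{Thm}\label{formula}
For every simplicial set $X$, the square
$$\begin{tikzcd}
\hocolim_q\fC(D_qX)\arrow[r]\arrow[d,"\simeq"']&\hocolim_q\tau_1(D_qX)\arrow[d,"\simeq"]\\
\fC(X)\arrow[r,"Sz_X"]&G(X)
\end{tikzcd}$$
commutes in the homotopy category of $\sCat$, and its vertical maps are equivalences. Here the top map is induced by $\fC\to\pi_0\fC=\tau_1$, the left map by the projections $D_qX\to X$, and the right map by the functors $\tau_1(D_qX)\to\tau_1(P_qX)=G(X)_q$.
\end{Thm}

\begin{proof}
Define a simplicial category $\fD(X)$ with object set $X_0$ by $\fD(X)_q=\fC(P_qX)_q$. The functor $\fD$ preserves colimits. The maps $P_qX\to X$ and $\fC\to\tau_1$ give natural maps
$$\fC(X)\xleftarrow{\ a\ }\fD(X)\xrightarrow{\ b\ }G(X).$$

We first identify the top map of the square with $b$. In the diagram
$$\begin{tikzcd}
X_{q+1}\arrow[r]\arrow[d]&\fC(D_qX)\arrow[r]\arrow[d]&\tau_1(D_qX)\arrow[d]\\
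X_0\arrow[r]&\fC(P_qX)\arrow[r]&G(X)_q
\end{tikzcd}$$
the left square and the outer rectangle are homotopy pushouts, by Proposition \ref{objects}. They remain so after taking homotopy colimits over $q$. The simplicial set $q\mapsto X_{q+1}$ is $\coprod_{x\in X_0}X_{x/}$, so by Proposition \ref{slice} the left vertical map becomes an equivalence. Hence so do the other two. By (A2), the bottom right map becomes $b$.

Next we show that $a$ is a weak equivalence, or equivalently that $\hocolim_q\fC(D_qX)\to\fC(X)$ is an equivalence. By (A8) we may assume that $X=\Delta^n$. Then $D_qX$ is a disjoint union of simplices, so $b$ is a weak equivalence by the previous paragraph. Hence $\fD(\Delta^n)(i,j)$ is weakly contractible for $i\leq j$ and empty otherwise. The same is true of $\fC(\Delta^n)(i,j)$, so $a$ is a weak equivalence.

It remains to find a homotopy from $Sz\circ a$ to $b$. The $0$-morphisms of $\fD(\Delta^n)$ are composites of edges of $P_0\Delta^n$. Such an edge is an arrow $i\to j$ in the slice over a vertex $t\geq j$. Its image under $Sz\circ a$ is $(j,\dots,j)$, and its image under $b$ is $(t,\dots,t)$. Remark \ref{order} therefore gives a homotopy $\fD(\Delta^n)\to G(\Delta^n)^{\Delta^1}$, which is natural in $[n]$ by uniqueness. Since $\fD$ preserves colimits, the composites $\fD(\Delta^n)\to G(\Delta^n)^{\Delta^1}\to G(X)^{\Delta^1}$, indexed by the simplices of $X$, assemble to the required homotopy.
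\end{proof}

\begin{Cor}\label{sufficient}
If $X_{/\sigma}\to\tau_1(X_{/\sigma})$ is a Joyal equivalence for every simplex $\sigma$ of $X$, then $Sz_X$ is a weak equivalence.\qed
\end{Cor}

\section{Localizations of the Szczarba map}

In this section we prove Theorems \ref{thm1} and \ref{thm2}, and we recover the equivalence \eqref{MRZ}.

\subsection{The local objects}
We write $\Map(A,Y)$ for mapping spaces in $\Cinf$. Recall that $Y$ is \textbf{local} for $A\to A'$ if $\Map(A',Y)\to\Map(A,Y)$ is an equivalence. The next result amounts to applying the characterization of truncated quasi-categories in \cite{CL20} to slices.

\begin{Prop}\label{local}
For a quasi-category $Y$, the following are equivalent.
\begin{enumerate}
\item $Y$ is local for $\Lambda^4_4\to\Delta^4$.
\item Every slice $Y_{/z}$ has homotopy discrete mapping spaces, that is, it is equivalent to an ordinary category.
\item $Y$ is local for $A\rc\to\tau_1(A\rc)$, for every simplicial set $A$.
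\item Every horn $\Lambda^n_n\to Y$ with $n\geq4$ has a filler.
\item All postcomposition maps between mapping spaces of $Y$ have homotopy discrete homotopy fibers.
\end{enumerate}
\end{Prop}

\begin{proof}
By (A4), $Y$ is local for $A\rc\to(A')\rc$ if and only if every $Y_{/z}$ is local for $A\to A'$. Ordinary categories are local for $A\to\tau_1A$, so (2) implies (3). Taking $A=\partial\Delta^3$ shows that (3) implies (1).

Observe that $\Sigma\partial\Delta^m\to\Sigma\Delta^m$ is a cobase change of $\partial\Delta^{m+1}\to\Delta^{m+1}$. If (1) holds, then $Y_{/z}$ is local for $\partial\Delta^3\to\Delta^3$, and hence for $\Sigma\partial\Delta^2\to\Sigma\Delta^2$. By (A5), the restriction $M^{\Delta^2}\to M^{\partial\Delta^2}$ is then an equivalence for each mapping space $M$ of $Y_{/z}$. So all based loop spaces of $M$ are contractible, which is (2).

Condition (4) says that every map $\partial\Delta^{m+1}\to Y_{/z}$ with $m\geq2$ extends to $\Delta^{m+1}$. By the same observation, this forces $\pi_{m-1}$ of the left mapping spaces of $Y_{/z}$ to vanish for all $m\geq2$, which is (2). Conversely, nerves of categories have this extension property, and the property is invariant under equivalences of quasi-categories. Finally, (2) and (5) are equivalent by (A4).
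\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
The description of the $\lambda$-local objects follows from Proposition \ref{local} and (A1).

Let $A=X_{/\sigma}$. By Proposition \ref{slice}, the map $A\to\tau_1A$ is a retract of $A\rc\to\tau_1(A\rc)$. It is therefore a $\lambda$-local equivalence, by Proposition \ref{local}. Local equivalences are closed under homotopy colimits, so Theorem \ref{formula} shows that $Sz_X$ is a $\lambda$-local equivalence. It is then a weak equivalence in every left Bousfield localization in which $\lambda$ is one.

For the converse, consider the square
\begin{equation}\label{hornsquare}
\begin{tikzcd}
\fC(\Lambda^n_n)\arrow[r,"Sz"]\arrow[d]&G(\Lambda^n_n)\arrow[d,"\simeq"]\\
\fC(\Delta^n)\arrow[r,"\simeq"]&G(\Delta^n)
\end{tikzcd}
\end{equation}
for $n\geq4$. Its right map is a weak equivalence by Proposition \ref{cone}. Taking $n=4$, we see that a localization which inverts $Sz_{\Lambda^4_4}$ also inverts $\lambda$.\qed

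\subsection{Smaller models for the path category}
A set $S$ of non-degenerate edges of $X$ determines $0$-morphisms of $\fC(X)$ and of $G(X)$. We write $[S^{-1}]$ for the result of strictly inverting these morphisms and their degeneracies.

\begin{Cor}\label{small}
If $(\tau_1X)[S^{-1}]$ is a groupoid, then all four maps in the following square are weak equivalences:
$$\begin{tikzcd}
{\fC(X)[S^{-1}]}\arrow[r]\arrow[d]&{G(X)[S^{-1}]}\arrow[d]\\
\cL\fC(X)\arrow[r]&\cL G(X).
\end{tikzcd}$$
\end{Cor}

\begin{proof}
The homotopy category of each corner is a groupoid. So it is enough to show that the maps become equivalences after applying $\cB$. Since $\infty$-groupoids are $\lambda$-local, $\cB(Sz_X)$ is an equivalence by Theorem \ref{thm1}. By (A2), it remains to prove that $\cB$ inverts $C_q\to C[S^{-1}]_q$ and $C_q\to(\cL C)_q$, for $C=\fC(X)$ and for $C=G(X)$.

In both cases $C_q=u_!\coprod_iA_i$, where each category $A_i$ has a terminal object and each element of $S$ comes from one of the $A_i$. For $G(X)$, take the categories $\tau_1(X_{/\sigma})$ and use Propositions \ref{slice} and \ref{degreewise}; an edge with target $y$ comes from the slice over the constant $q$-simplex at $y$. For $\fC(X)$, take all $A_i=[1]$ and use (A1).

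Each of the maps in question is thus obtained by inverting a set of morphisms in each $A_i$. A terminal object $v$ remains terminal in any localization, since the natural transformation from the identity to the constant functor at $v$ descends. So all these categories have contractible nerves, both before and after localization. The claim follows from Proposition \ref{objects}, because $\cB$ preserves homotopy pushouts.
\end{proof}

The set of all non-degenerate edges always satisfies the hypothesis, so this includes \eqref{MRZ}. By \cite[Theorem 1.1]{MRZ23}, it also shows that $G(X)[S^{-1}]$ is a model for the path category of $|X|$.

\subsection{A model for the interval on which $Sz$ fails}

\begin{Prop}\label{bad}
There is a finite simplicial set $E$ with two vertices $0,1$, and a Joyal equivalence $E\to\Delta^1$ admitting a section, such that the simplicial monoid $H=G(E)(0,0)$ is not weakly contractible.
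\end{Prop}

\begin{proof}
Let $P$ be the poset of non-empty proper subsets of $\{0,\dots,4\}$. Its nerve is a triangulated $3$-sphere. Remove one non-degenerate $3$-simplex to obtain $K\subset P$. Then $K$ is weakly contractible, while $\tau_1K=P$. Put $E=\Sigma'K$. The projection $E\to\Delta^1$ is a Joyal equivalence by (A5), and any vertex of $K$ gives a section.

For $\sigma\in E_q$, let $A_\sigma$ be the fiber of $E_{/\sigma}\to E$ over the vertex $0$, and put $A_q=\coprod_\sigma A_\sigma$. There are no edges from $1$ to $0$ in $E$. So by Proposition \ref{degreewise}, the monoid $H_q$ is obtained from $\tau_1A_q$ by identifying all objects. As $q$ varies, the objects of $\tau_1A_q$ form the weakly contractible simplicial set $E_{0/}$. Proposition \ref{objects} and (A2) therefore give
$$\cB H\simeq\hocolim_q\cB(\tau_1A_q).$$

If $\sigma(0)=0$, then $A_\sigma=E_{/\sigma}$, so $\tau_1A_\sigma$ has a terminal object. Otherwise $\sigma$ is constant at $1$ and $A_\sigma=K$, compatibly with the simplicial operators in $q$. Thus the left square below, whose right map records $\sigma$, is a homotopy pushout of spaces, naturally in $q$. Its homotopy colimit is the right square.
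$$\begin{tikzcd}
\cB P\arrow[r]\arrow[d]&\cB(\tau_1A_q)\arrow[d]&&S^3\arrow[r]\arrow[d]&\cB H\arrow[d]\\
\{1\}\arrow[r]&E_q&&*\arrow[r]&\cB E
\end{tikzcd}$$
Since $\cB E$ is contractible, $\cB H$ has the homology of $S^3$. Hence $H$ is not weakly contractible.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
We prove part (1). The conditions on horns and on slices are equivalent by Proposition \ref{local}. If they hold, then every $X_{/\sigma}\simeq X_{/\sigma(0)}$ is equivalent to a category, by (A4), and Corollary \ref{sufficient} applies.

Conversely, suppose that $Sz_X$ is a weak equivalence, and let $h:\Lambda^n_n\to X$ be a horn with $n\geq4$. In the homotopy category,
$$\fC(h)=Sz_X^{-1}\circ G(h)\circ Sz_{\Lambda^n_n}.$$
By \eqref{hornsquare}, this factors through $\fC(\Lambda^n_n)\to\fC(\Delta^n)$. So $h$ extends to $\Delta^n$ in the homotopy category of the Joyal model structure. As $X$ is fibrant and the horn inclusion is a cofibration, $h$ extends strictly.

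We prove part (2). If $\tau_1X$ is a groupoid, then so is $\tau_1X'$ for every Joyal equivalent $X'$, and Corollary \ref{small} applies with $S=\emptyset$.

Suppose that $\tau_1X$ is not a groupoid. A category in which every morphism has a left inverse is a groupoid, so some edge $f:x\to y$ of $X$ has no left inverse in $\tau_1X$. Take $E$ and $H$ from Proposition \ref{bad}, and form $X'=X\amalg_{\Delta^1}E$ along $f$ and the section $\Delta^1\to E$. Then $X\to X'$ is a trivial cofibration in the Joyal model structure, and $E\to\Delta^1$ induces a retraction $r:X'\to X$.

Assume that $Sz_X$ and $Sz_{X'}$ are both weak equivalences. Then so is $G(r)$. The composite $H\to G(X')(x,x)\to G(X)(x,x)$ is constant, so its first map is null-homotopic after geometric realization. We will obtain a contradiction by factoring the inclusion $H\to H_+=H\amalg\Delta^0$ through that map.

Define a functor from $\tau_1X$ to pointed sets by
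$$F(z)=\tau_1X(x,z)_+\big/\big(\tau_1X(y,z)\circ f\big)_+ .$$
The element $\id_x\in F(x)$ is not the base point, but $F(f)$ sends it to the base point. Put $\Phi(z)=F(z)\wedge H_+$. Through $G(X)\to\tau_1X$, this is a simplicial functor from $G(X)$ to pointed simplicial sets.

Let $H$ act on $\Phi(x)$ by left multiplication on the wedge summand indexed by $\id_x$, and trivially on the other summands. The map $\Phi(f)$ collapses that summand, so it is $H$-invariant. Hence there is a simplicial functor on $G(E)$ which sends $0,1$ to $\Phi(x),\Phi(y)$, is given on $H$ by this action, is constant at $\Phi(f)$ on $G(E)(0,1)$, and is constant at the identity on $G(E)(1,1)$.

The two functors agree on $G(\Delta^1)=[1]$, so they define a functor on $G(X')$. Act on the vertex $(\id_x,1)\in\Phi(x)$ and project to the summand indexed by $\id_x$. This gives a map $G(X')(x,x)\to H_+$ whose restriction along $H\to G(X')(x,x)$ is the inclusion. It follows that $H$ is weakly contractible, a contradiction.\qed

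\section{The classifying space functor as a Quillen equivalence}

In this section we prove Theorems \ref{thm3} and \ref{thm4}, and then pass to chains.

\subsection{Comparing $\W C$ with $C$}
The point is that the slices of $\W C$ are always equivalent to ordinary categories, although the slices of the $\infty$-category presented by $C$ need not be.

\begin{Prop}\label{Wslice}
For every simplicial category $C$ and every $\sigma\in(\W C)_q$, there is a Joyal equivalence $\rho:(\W C)_{/\sigma}\to(C_q)_{/\sigma(0)}$ which is bijective on vertices.
\end{Prop}

\begin{proof}
Put $n=p+1+q$, and identify $Q=[p+1,n]$ with $[q]$. A $p$-simplex of $(\W C)_{/\sigma}$ is an $n$-simplex $h$ of $\W C$ whose entries $h_{p+2},\dots,h_n$ are prescribed by $\sigma$. It is therefore given by objects $x_0,\dots,x_p$, together with $x_{p+1}=\sigma(0)$, and by maps $h_1,\dots,h_{p+1}$. Define
$$\rho(h)=(h_1|_Q,\dots,h_{p+1}|_Q).$$
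This is a string of morphisms of $C_q$ ending at $\sigma(0)$. Precomposition with the retractions $[k,n]\to Q$, $t\mapsto\max(t,p+1)$, defines a section $s$ of $\rho$. Both maps are simplicial by \eqref{Wbar}, and they are inverse bijections when $p=0$.

For a monotone map $\epsilon:[p]\to[1]$, define $\theta_\epsilon:[n]\to[n]$ by
$$\theta_\epsilon(t)=\begin{cases}p+1&\text{if }t\leq p\text{ and }\epsilon(t)=1,\\ t&\text{otherwise.}\end{cases}$$
This map is monotone, fixes $Q$, and carries each $[k,n]$ into itself. For $\alpha:[p']\to[p]$ we have $\theta_\epsilon\circ(\alpha*\id)=(\alpha*\id)\circ\theta_{\epsilon\alpha}$. So by \eqref{Wbar}, the rule $(h,\epsilon)\mapsto(h_k\circ\theta_\epsilon)_k$ defines a simplicial map
$$(\W C)_{/\sigma}\times\Delta^1\longrightarrow(\W C)_{/\sigma},$$
which is the identity at one end and $s\rho$ at the other.

Its component at a vertex $v$ is its value on $(s_0v,\id_{[1]})$. For $h=s_0v$, the entry $h_1$ is constant at an identity and $h_2$ is defined on $Q$, so neither is changed by $\theta$. Thus every component is a degenerate edge. After mapping into a fibrant replacement, we obtain a natural transformation with invertible components, which is a natural equivalence. Hence $s\rho$ is the identity in the homotopy category of the Joyal model structure.
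\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Proposition \ref{Wslice} and Corollary \ref{sufficient}, $Sz_{\W C}$ is a weak equivalence. Moreover, $\rho$ induces an isomorphism of categories
$$R_q:=\tau_1(D_q\W C)\cong\coprod_{\sigma\in(\W C)_q}(C_q)_{/\sigma(0)} .$$
By the proof of Proposition \ref{degreewise}, the composite $R_q\to G(\W C)_q\to C_q$ sends an edge $h$ to $h_1|_Q$. It is thus the forgetful functor on each summand. By Theorem \ref{formula} and (A2), the counit is equivalent to the homotopy colimit of these functors $R_q\to C_q$.

Take nerves and fix the nerve degree $p$. A pair consisting of $\sigma\in(\W C)_q$ and a $q$-morphism $x_p\to\sigma(0)$ is exactly a $q$-simplex of $(\W C)_{x_p/}$. So by \eqref{Wbar}, the resulting map of simplicial sets in the variable $q$ is the projection
$$\coprod_{x_0,\dots,x_p}\Big(\prod_{k=1}^pC(x_{k-1},x_k)\Big)\times(\W C)_{x_p/}\longrightarrow\coprod_{x_0,\dots,x_p}\ \prod_{k=1}^pC(x_{k-1},x_k).$$
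This is a weak homotopy equivalence by Proposition \ref{slice}. By (A3), the counit is a weak equivalence.

Finally, $\W C\to\fN C$ is adjoint to the weak equivalence $\fC(\W C)\to C$. For fibrant $C$ it is therefore a Joyal equivalence, by (A1).
\end{proof}

\subsection{Left mapping spaces}
We say that $X$ \textbf{has $\Lambda_1$-fillers} if every horn $\Lambda^n_1\to X$ with $n\geq2$ extends to $\Delta^n$. These fillers alone guarantee that left mapping spaces have the correct homotopy type.

\begin{Prop}\label{homL}
A map $f:X\to Y$ between simplicial sets with $\Lambda_1$-fillers is fully faithful in $\Cinf$ if and only if all the maps $\Hom^L_X(x,y)\to\Hom^L_Y(fx,fy)$ are weak homotopy equivalences.
\end{Prop}

\begin{proof}
Let $\mathcal X$ be the $\infty$-category presented by $X$, and fix a vertex $y$. Define a simplicial presheaf $F$ on the category of simplices $\mathbf{\Delta}/X$ as follows. For $\xi\in X_p$, a $q$-simplex of $F(\xi)$ is a map $\Delta^p*\Delta^q\to X$ which is $\xi$ on $\Delta^p$ and is constant at $y$ on $\Delta^q$. For a vertex $x$ we have $F(x)=\Hom^L_X(x,y)$.

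We claim that $F(\xi)\to F(d_0\xi)$ is a trivial fibration when $p\geq1$. To lift against $\partial\Delta^m\to\Delta^m$, we must extend a map into $X$ along
$$(\Delta^p*\partial\Delta^m)\cup(\Delta^{[1,p]}*\Delta^m)\subset\Delta^p*\Delta^m .$$
The missing simplices are those that contain both $0$ and the whole vertex set $V$ of $\Delta^m$. Attach the simplices $\{0,1\}\cup T\cup V$, for $T\subseteq[2,p]$, in order of increasing size of $T$. At each step all codimension one faces are present except the face opposite to $1$. Each step is therefore the filling of a horn $\Lambda^n_1$ with $n\geq2$, which proves the claim.

By two-out-of-three, $F$ inverts all maps of $\mathbf{\Delta}/X$ that preserve the last vertex. By (A6), the last vertex functor $\ell:\mathbf{\Delta}/X\to\mathcal X$ is the localization at these maps. Hence the unit $F\to\ell^*\ell_!F$ is an equivalence, where $\ell_!$ is left Kan extension of presheaves of spaces.

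Regard a simplicial set $A$ over $X$ as a presheaf of sets on $\mathbf{\Delta}/X$. It is the colimit of representables indexed by $\mathbf{\Delta}/A$. Applying (A6) to $A$, and using that localizations are cofinal, we find that $\ell_!A$ is the colimit of the composite of $A\to\mathcal X$ with the Yoneda embedding. In particular, $\ell_!$ inverts right anodyne maps over $X$.

Let $y_q$ be the constant $q$-simplex at $y$. In degree $q$, the presheaf $F$ is $X_{/y_q}$. The vertices $s_0y_q$ define maps $\{y\}\to X_{/y_q}$ over $X$, which are compatible in $q$ and are right anodyne by Proposition \ref{slice}. Taking the colimit over $q$ gives an equivalence
$$\Map_{\mathcal X}(-,y)=\ell_!\{y\}\xrightarrow{\ \simeq\ }\ell_!F .$$
Thus $F$ descends to the presheaf on $\mathcal X$ represented by $y$, and the degenerate edge at $y$ is a universal element.

The map $f$ induces a map from $F$ to the restriction of the corresponding presheaf for $(Y,fy)$, and this map preserves the universal elements. By the Yoneda lemma, its value at $x$ is equivalent to the map that $f$ induces on $\Map_{\mathcal X}(x,y)$.
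\end{proof}

\subsection{The generating cofibrations}

\begin{Def}
Let $I$ be the set of monomorphisms
$$\emptyset\to\Delta^0,\qquad\Sigma\partial\Delta^m\to\Sigma\Delta^m\quad(m\geq0),\qquad\Lambda^n_1\to\Delta^n\quad(n\geq2).$$
An \textbf{$I$-cofibration} is a retract of a transfinite composite of cobase changes of maps in $I$. A map is \textbf{$I$-injective} if it has the right lifting property against $I$.
\end{Def}

Thus a map is $I$-injective when it is surjective on vertices, is a trivial fibration on left mapping spaces, and has the right lifting property against the horns $\Lambda^n_1$.

\begin{Prop}\label{Iinj}
Every $I$-injective map $f:X\to Y$ is a Joyal equivalence.
\end{Prop}

\begin{proof}
If $Y=\Delta^n$, then $Y$ has $\Lambda_1$-fillers, and hence so does $X$. The map $f$ is surjective on vertices and is fully faithful by Proposition \ref{homL}, so it is a Joyal equivalence. For general $Y$, this shows that $X\times_YA\to A$ is a Joyal equivalence whenever $A$ is a simplex over $Y$. Pullback preserves colimits and monomorphisms, so (A8) gives the same conclusion for $A=Y$.
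\end{proof}

\begin{Prop}\label{Icof}
If $i:A\to B$ is an $I$-cofibration, then $G(i)$ is a cofibration and the following square is a homotopy pushout:
$$\begin{tikzcd}
\fC(A)\arrow[r,"Sz_A"]\arrow[d]&G(A)\arrow[d]\\
\fC(B)\arrow[r,"Sz_B"]&G(B).
\end{tikzcd}$$
\end{Prop}

\begin{proof}
The monomorphisms with these two properties are closed under cobase change, transfinite composition, and retracts. This follows from (A1) and the pasting law for homotopy pushouts, since $\fC$ and $G$ preserve colimits. It suffices to treat the maps in $I$, and the case $\emptyset\to\Delta^0$ is clear.

By \eqref{GSigma}, $G$ sends $\Sigma\partial\Delta^m\to\Sigma\Delta^m$ to a generating cofibration. The map $Sz_{\Sigma K}$ amounts to a natural map $\fC(\Sigma K)(0,1)\to K$. By (A5), both sides preserve colimits and monomorphisms, and both are weakly contractible when $K$ is a simplex. By (A8), $Sz_{\Sigma K}$ is a weak equivalence for every $K$. So both horizontal maps of the square are weak equivalences.

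Finally, $\Lambda^n_1$ is the union of $\Delta^{[1,n]}$ and the faces $\Delta^{\{0\}\cup T}$ with $1\in T\subsetneq[1,n]$. For any $T\subseteq[1,n]$ containing $1$, an extension of a map $\Delta^T\to\W C$ to $\Delta^{\{0\}\cup T}$ is an object $x_0$ together with a map $\Delta^T\to C(x_0,x_1)$. By \eqref{Wbar}, this description is compatible with passing to smaller such $T$. Hence a map $\Lambda^n_1\to\W C$ consists of a simplex $\Delta^{[1,n]}\to\W C$, an object $x_0$, and a horn $\Lambda^{n-1}_0\to C(x_0,x_1)$. Its fillers correspond bijectively to the fillers of that horn. This says that $G(\Lambda^n_1)\to G(\Delta^n)$ is a cobase change of the trivial cofibration $[1]_{\Lambda^{n-1}_0}\to[1]_{\Delta^{n-1}}$. As $\Lambda^n_1$ is an inner horn, both vertical maps of the square are weak equivalences.
\end{proof}

\subsection{Proof of Theorem \ref{thm4}}
By Proposition \ref{Iinj} and (A7), the $I$-cofibrations and the Joyal equivalences define a left proper combinatorial model structure. This gives (1). Part (3) is Proposition \ref{Icof} with $A=\emptyset$.

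We prove part (4). By Proposition \ref{Icof}, $G$ preserves cofibrations. If the $I$-cofibration $i$ is a Joyal equivalence, then $\fC(i)$ is a weak equivalence, and so is its homotopy cobase change $G(i)$. Hence $G$ is left Quillen.

Let $X$ be cofibrant, and let $g:X\to\W C$ be adjoint to $g':G(X)\to C$. By naturality, $g'\circ Sz_X$ equals the composite
$$\fC(X)\xrightarrow{\fC(g)}\fC(\W C)\longrightarrow G(\W C)\longrightarrow C.$$
By part (3) and Theorem \ref{thm3}, $g'$ is a weak equivalence if and only if $\fC(g)$ is one. This holds if and only if $g$ is a Joyal equivalence. So the adjunction is a Quillen equivalence.

We prove part (2). Let $J$ consist of the maps $\Lambda^n_1\to\Delta^n$ for $n\geq2$, and $\Sigma\Lambda^m_k\to\Sigma\Delta^m$ for $m\geq1$ and $0\leq k\leq m$. These are $I$-cofibrations, and they are Joyal equivalences, using (A5) for the second family. The condition in (2) is the extension property for $J$, so it is necessary.

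Conversely, suppose that $X$ satisfies it. Choose an inner anodyne map $X\to Z$ to a quasi-category, bijective on vertices. Let $\mathbb J$ be the contractible groupoid with two objects. Form $P=X\times_ZZ^{\mathbb J}$ using evaluation at $0$, and let $\pi:P\to Z$ be evaluation at $1$. Then $P\to X$ is a trivial fibration with a section given by constant paths, and the composite of this section with $\pi$ is $X\to Z$. So $\pi$ is a Joyal equivalence and is surjective on vertices.

The map $\pi$ factors as $P\to X\times Z\to Z$. The first map is a base change of the Joyal fibration $Z^{\mathbb J}\to Z\times Z$, and the second is a base change of $X\to\Delta^0$. Both have the right lifting property against $J$, and hence so does $\pi$. In particular, $P$ has $\Lambda_1$-fillers and $\pi$ is a Kan fibration on left mapping spaces. These fibrations are trivial by Proposition \ref{homL}, so $\pi$ is $I$-injective.

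The quasi-category $Z$ is fibrant in the new model structure, because the new trivial cofibrations are Joyal trivial cofibrations. Therefore $P$ is fibrant, and so is its retract $X$.\qed

\subsection{Algebraic models}
Fix a commutative ring of coefficients. For a simplicial category $C$, let $\mathcal C^\Delta_*(C)$ be the category enriched over dg coalgebras that is obtained by taking normalized chains on mapping spaces. Let $\mathbf\Omega\widetilde{\mathbf C}_*(X)$ be the many-object cobar construction on the chains of $X$, as in \cite[section 5]{MRZ23}. The proof of \cite[Theorem 1.2]{MRZ23} constructs, for every $X$, a natural quasi-equivalence of categories enriched over dg coalgebras
$$\mathbf\Omega\widetilde{\mathbf C}_*(X)\longrightarrow\mathcal C^\Delta_*(\fC(X)).$$
The functor $\mathcal C^\Delta_*$ takes weak equivalences to quasi-equivalences. Theorems \ref{thm2}, \ref{thm3}, and \ref{thm4} therefore give the following.

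\begin{Cor}\label{chains}
The Szczarba map induces a quasi-equivalence $\mathbf\Omega\widetilde{\mathbf C}_*(X)\to\mathcal C^\Delta_*(G(X))$ whenever $\tau_1X$ is a groupoid or $\emptyset\to X$ is an $I$-cofibration. For every simplicial category $C$, it induces a natural quasi-equivalence
$$\mathbf\Omega\widetilde{\mathbf C}_*(\W C)\longrightarrow\mathcal C^\Delta_*(C)$$
of categories enriched over dg coalgebras.\qed
\end{Cor}

When $X$ has one vertex, $\mathbf\Omega\widetilde{\mathbf C}_*(X)$ is the classical cobar construction $\Omega C_*(X)$ with its dg bialgebra structure \cite[section 5]{MRZ23}. Corollary \ref{monoid} is thus the one-object case.

\appendix
\section{Standard results on model structures}

We list the known results used above. Reversing the order of the posets that define $\fC$ replaces each mapping space by its opposite. This is an automorphism of the Bergner model category, so the results of \cite{Lur09} apply with our convention.

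\subsection*{(A1) Rigidification}
The Joyal and Bergner model structures are left proper and combinatorial, and their weak equivalences are closed under filtered colimits. The adjunction $(\fC,\fN)$ is a Quillen equivalence, and $\fC$ preserves and reflects weak equivalences. The Bergner cofibrations are generated by $\emptyset\to[0]$ and the maps $[1]_{\partial\Delta^m}\to[1]_{\Delta^m}$. The simplicial category $\fC(X)$ is obtained from the free category on the non-degenerate edges of $X$ by attaching cells of the second kind. In particular, each $\fC(X)_q$ is free on a set of arrows that includes those edges. See \cite{Ber07a} and \cite[sections 2.2.5 and A.3.2]{Lur09}.

\subsection*{(A2) Diagonals}
If $q\mapsto C^{(q)}$ is a simplicial object in simplicial categories with a fixed object set $O$, then its homotopy colimit is the diagonal $q\mapsto(C^{(q)})_q$.

Indeed, in the simplicial model category of simplicial $O$-categories \cite[section 7]{DK80}, the diagonal is the geometric realization. It preserves all levelwise weak equivalences, so it computes the homotopy colimit there. The inclusion into the Bergner model category under $O$ is left Quillen and preserves weak equivalences. Forgetting the map from $O$ preserves homotopy colimits over the weakly contractible category $\mathbf\Delta^{op}$.

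\subsection*{(A3) Bisimplicial sets}
If a map of bisimplicial sets gives a weak homotopy equivalence $B_{p,\bullet}\to B'_{p,\bullet}$ for every $p$, then $\hocolim_qB_{\bullet,q}\to\hocolim_qB'_{\bullet,q}$ is an equivalence in $\Cinf$.

Indeed, regarding a simplicial set as a levelwise discrete simplicial space is a left Quillen equivalence from the Joyal model structure to the complete Segal space model structure \cite[Theorem 4.11]{JT07}. It takes $\hocolim_qB_{\bullet,q}$ to the simplicial space $p\mapsto B_{p,\bullet}$.

\subsection*{(A4) Slices of quasi-categories}
Let $Y$ be a quasi-category. The homotopy fiber over $z$ of the evaluation $\Map(A\rc,Y)\to\Map(\Delta^0,Y)$ at the cone point is $\Map(A,Y_{/z})$, naturally in $A$. The restriction $Y_{/\sigma}\to Y_{/\sigma(0)}$ is a trivial fibration. The mapping space in $Y_{/z}$ from $g:x\to z$ to $f:y\to z$ is the homotopy fiber over $g$ of $f_*:\Map_Y(x,y)\to\Map_Y(x,z)$. See \cite[sections 2.1.2 and 4.2.1, and Lemma 5.5.5.12]{Lur09} and their duals.

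\subsection*{(A5) Suspensions}
We have $\fC(\Sigma'K)=[1]_{Q(K)}$, where the functor $Q:\sSet\to\sSet$ preserves colimits and monomorphisms, and $Q(K)$ is naturally weakly homotopy equivalent to $K$ \cite[section 2.2.2]{Lur09}. The analogous statement holds for $\Sigma K=(\Sigma'K^{op})^{op}$.

\subsection*{(A6) The last vertex map}
For every simplicial set $X$, the last vertex map $\mathbf\Delta/X\to X$ exhibits $X$ as the $\infty$-categorical localization of $\mathbf\Delta/X$ at the maps that preserve the last vertex. This theorem of Joyal is proved in \cite[Theorem 1.3]{Ste17}.

\subsection*{(A7) Restricting the cofibrations}
Let $I$ be a set of monomorphisms of simplicial sets such that every $I$-injective map is a Joyal equivalence. Then the $I$-cofibrations and the Joyal equivalences form a left proper combinatorial model structure.

This is a case of Smith's theorem \cite[Theorem 1.7]{Bek00}. Its remaining hypotheses concern the accessibility and closure properties of the weak equivalences and of the trivial cofibrations. These, like left properness, are inherited from the Joyal model structure.

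\subsection*{(A8) Induction on skeleta}
Consider two functors from simplicial sets over $Y$ to $\Cinf$, or to spaces. Suppose that both take coproducts, pushouts along monomorphisms, and sequential colimits of monomorphisms to homotopy colimits. Then a natural transformation between them which is an equivalence on all simplices over $Y$ is an equivalence on all objects. This follows by induction along the skeletal filtration.

\end{document}
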